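\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{keylemma}{Key Lemma}

\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the full renormalization horseshoe]{A short proof of the full renormalization horseshoe for multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

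\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem that the renormalization operator for multimodal maps of type $N$ has a full horseshoe. Like the original proof, ours starts from the complex bounds and the rigidity of real polynomials. After that it uses only classical function theory and quasiconformal maps, and it treats all combinatorics in the same way.
\end{abstract}
\maketitle

\section{Introduction}

The scaling laws discovered by Feigenbaum \cite{F} and by Coullet and Tresser \cite{CT} are explained by the dynamics of a renormalization operator. For unimodal maps with bounded combinatorics, the attractor of this operator was described by Sullivan \cite{Su} and McMullen \cite{Mc}. Lyubich \cite{L} treated all real combinatorics in the quadratic case and obtained a horseshoe with infinitely many symbols. Avila and Lyubich \cite{AL} then found a softer argument, valid for every even critical order.

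For several critical points the natural setting is due to Smania \cite{Sm1,Sm2}. Fix $N\ge1$ and let $\I=[-1,1]$. An even map $f:\I\to\I$ is \emph{multimodal of type $N$} if $f=F_{N-1}\circ\dots\circ F_0$, where each $F_j:\I\to\I$ is real-analytic and
\begin{enumerate}
\item $F_j(\pm1)=-1$ and $F_j(0)\ge0$;
\item $0$ is the only critical point of $F_j$, and $F_j''(0)<0$.
\end{enumerate}
Let $\cI$ be the space of infinitely renormalizable maps of this kind, with the $C^3$ topology, and let $\cR:\cI\to\cI$ be the renormalization operator. Let $\Sigma$ be the discrete set of all primitive combinatorics, and let $\cM(f)\in\Sigma$ be the combinatorics of the first renormalization of $f$. These notions are recalled in Section~2. Smania \cite{Sm2,Sm3} constructed a horseshoe for each bound on the periods, and Wang \cite{W} removed the bound. We give a new proof of Wang's theorem.

\begin{TA}
There is a precompact set $\cA\subset\cI$ on which $\cR$ is topologically conjugate to the two-sided full shift on $\Sigma^{\Z}$. The conjugacy is $f\mapsto(\cM(\cR^nf))_{n\in\Z}$.
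\end{TA}

The set $\cA$ consists of the maps having a backward orbit whose members have polynomial-like extensions with moduli bounded away from zero. We take from the literature the two deep theorems on which \cite{W} also rests: the complex bounds and the rigidity of real polynomials (Theorems \ref{bounds} and \ref{rigid}). No result proved in \cite{W} or \cite{AL} is used. Two tasks remain, and the first is to construct the coding.

\begin{TB}
There is a continuous bijection $h:\Sigma^{\Z}\to\cA$ which intertwines the shift with $\cR$ and satisfies $\cM(h(\sigma))=\sigma_0$.
\end{TB}

In \cite{W} this is deduced from contraction along hybrid classes. That argument needs external maps, path holomorphic structures, Carath\'eodory metrics and the theory of cocycles of \cite{AL}. We show instead that the Julia sets of a tower of renormalizations are dense in the plane, whatever the combinatorics. A quasiconformal conjugacy between two towers is then unique. If it were not conformal, we could stretch its Beltrami coefficient and contradict the complex bounds.

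Towers, and the use of hyperbolic expansion to prove density, are due to McMullen \cite{Mc}. Density was proved for bounded combinatorics in \cite{Mc,Sm2} and for essentially bounded combinatorics by Hinkle \cite{H}. The elementary Lemma~\ref{cone} lets us drop these restrictions. The idea of prolonging a Beltrami path and applying the complex bounds along it is Sullivan's \cite{Su}. We do not recover the exponential rate of contraction, which is not part of Theorem~A.

The second task is the continuity of $h^{-1}$. It rests on a dichotomy found by Avila and Lyubich for unimodal maps and extended by Wang. We prove it for sequences in $\cA$.

\begin{keylemma}
Let $f_k\in\cA$ have renormalization periods $p_k\to\infty$, and suppose that $\cR f_k\to G$. If $G$ extends analytically to $\R$, then $G$ is a polynomial of degree $2^N$.
\end{keylemma}

The proof in \cite{W} distinguishes three geometric regimes. It uses the principal and enhanced nests, estimates for saddle-node cascades, and compactness of transition maps in an Epstein class. We replace these by one estimate on periodic orbits of polynomials (Lemma~\ref{large}). It shows that the critical values of $\cR f_k$ accumulate on a nowhere dense subset of $\R$. The convergence then spreads through the complex plane to all of $\R$, and a count of critical points finishes the proof. The Key Lemma yields the following.

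\begin{TC}
The map $\cR:\cA\to\cA$ is a homeomorphism.
\end{TC}

Section~2 contains the background. We prove the Key Lemma in Section~3 and Theorem~C in Section~4. Section~5 treats the rigidity of towers and ends with the proofs of Theorems B and~A.

\section{The renormalization operator and its towers}

We write $D(z,r)$ for a round disk, $\D_r=D(0,r)$, $\D=\D_1$, and $\cK(g)$ for the filled Julia set of $g$. A quasiconformal (qc) homeomorphism of $\C$ is \emph{normalized} if it commutes with complex conjugation and fixes $0$ and $\pm1$. The normalized $K$-qc maps form a compact family.

\subsection{Extended maps and combinatorics}
We follow \cite[\S2]{Sm2}. The \emph{extended map} of $f$ is $F(x,j)=(F_j(x),j+1)$, acting on $\I\times\Z/N$. We identify $\I$ with the fiber $j=0$, on which $F^N=f$. A closed interval $J\ni0$ is \emph{periodic} of period $p\ge2$ if $f^p(J)\subset J$ and the intervals $F^l(J)$, $0\le l<Np$, have disjoint interiors and cover the critical points of $F$. The \emph{combinatorics} of $J$ records the order of these intervals in each fiber and which of them contain a critical point. It is \emph{primitive} exactly when $p$ is the least period of a periodic interval.

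The largest periodic interval of a given period $p$ is called \emph{restrictive}. It is symmetric, and one of its endpoints $\beta$ is fixed by $f^p$. Taking the least $p$, we set $\cR f(x)=-\beta^{-1}f^p(-\beta x)$, which is again of type $N$. The map $f$ is infinitely renormalizable if and only if it has periodic intervals of arbitrarily large period. Its combinatorics is then the sequence $(\cM(\cR^nf))_{n\ge0}$.

These notions do not depend on the decomposition of $f$. Indeed, $\max f=F_{N-1}(0)$. The analytic square root of $\max f-f$ which is negative at $-1$ therefore equals $F_{N-2}\circ\dots\circ F_0$, up to an increasing analytic change of coordinate fixing $0$. The other fibers are recovered by repeating this step.

\subsection{Background on polynomial-like maps}
A \emph{polynomial of type $N$} is a composition $P=P_{N-1}\circ\dots\circ P_0$, where
\[P_j(z)=a_j(1-z^2)-1,\qquad 1\le a_j\le2.\]
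Note that $|P_j(z)|\ge|z|^2$ for $|z|\ge1$. A \emph{polynomial-like extension} of $f$ is an extension of the factors $F_j$ to branched double coverings $U^j\to U^{j+1}$ between real-symmetric Jordan domains containing $\I$, with $U^0\Subset U^N$. Its modulus is that of $U^N\setminus\overline{U^0}$. We state our two inputs in the form in which they are used in \cite{W}.

\begin{Theorem}[Complex bounds; Shen \cite{Sh}, see also \cite{CST}]\label{bounds}
There is $\varepsilon_0>0$, and for each $\varepsilon>0$ an integer $n(\varepsilon)$, with the following property. If $f\in\cI$ has a polynomial-like extension of modulus at least $\varepsilon$, then $\cR^nf$ has one of modulus at least $\varepsilon_0$ for all $n\ge n(\varepsilon)$.
\end{Theorem}

\begin{Theorem}[Realization \cite{Sm2} and rigidity \cite{KSS}]\label{rigid}
Every sequence in $\Sigma^{\mathbb N}$ is the combinatorics of exactly one polynomial of type $N$.
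\end{Theorem}

Fix a disk $\Delta$ centered at $0$ which contains $P(\D_{12})$ for all polynomials $P$ of type $N$. A \emph{$K$-model} of an even map $f:\I\to\I$ is a pair $(P,\phi)$, where $P$ is a polynomial of type $N$ and $\phi$ is a normalized $K$-qc map, such that $\phi P\phi^{-1}$ is holomorphic on $\phi(P^{-1}\Delta)$ and equals $f$ on $\I$. Let $\cC(K)$ be the set of maps in $\cI$ that have a $K$-model.

A map with a model is of type $N$. To see this, put $\phi_0=\phi_N=\phi$. For $0<j<N$, pull back the Beltrami coefficient of $\phi$ by $P_{N-1}\circ\dots\circ P_j$, and let $\phi_j$ be the normalized solution, which is odd. The maps $F_j=\phi_{j+1}P_j\phi_j^{-1}$ are holomorphic and decompose $f$. Thus $f$ has the same periodic intervals as $P$, up to $\phi$, and it has a polynomial-like extension of modulus bounded below in terms of $K$.

Conversely, a map in $\cI$ with an extension of modulus at least $\varepsilon$ has a $K(\varepsilon)$-model. This is the straightening theorem \cite{DH}, \cite[Proposition~4.1]{Sm2}, carried out symmetrically. (A radial stretch in the B\"ottcher coordinate adjusts the domain of the conjugacy.) So Theorem~\ref{bounds} provides a constant $K_0$ such that, for every $K$,
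\begin{equation}\label{beau}
\cR^n\cC(K)\subset\cC(K_0)\quad\text{for all large }n.
\end{equation}

We shall use the standard description of the postcritical set of $f\in\cC(K)$; see \cite[Chapters III and IV]{MS}. The closure $\cP$ of the orbit of $0$ is a minimal Cantor set. The critical points of $F$ lie in the closure of the $F$-orbit of $0$, so $\cP$ contains all critical values, in the complex sense, of all iterates of $f$. Consequently the real periodic points are repelling and $\cK(f)$ has empty interior.

If $J$ is restrictive of period $q$, the \emph{pieces} $\cP_l=\cP\cap f^l(J)$, $0\le l<q$, have disjoint convex hulls and are permuted cyclically by $f$. The map $f^q$ is minimal on each piece. Each piece contains a critical point of $f^q$, and at most $N$ critical values of $f^q$, one for each critical point of $F$.

\begin{Lemma}\label{limit}
Every sequence in $\cC(K)$ has a subsequence converging uniformly on a complex neighborhood of $\I$ to a map with a $K$-model. Suppose that $f_k\in\cC(K)$ and $f_k\to f$.
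\begin{enumerate}
\item If for each $n$ the periods of the maps $\cR^nf_k$ are bounded, then $f\in\cI$.
\item If $f\in\cI$, then $\cM(f_k)=\cM(f)$ for large $k$, and $\cR f_k\to\cR f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The models form a compact family. This gives the first assertion and reduces the others to the case of polynomials.

(1) Along a subsequence, the $n$th restrictive intervals of the $f_k$ have a fixed period $q\ge2^n$ and converge. The limit is not a point, since $(f_k^q)'$ vanishes at $0$ and exceeds $1$ at an endpoint. So the limit is a periodic interval of $f$ of period $q$.

(2) Let $J$ be the first restrictive interval of $f$, of period $p$, and let $J'=(1-\varepsilon)J$ with $\varepsilon$ small. Then $f^p(J')\subset\operatorname{int}J'$, and so the closed intervals $F^l(J')$, $0\le l<Np$, are disjoint. These properties persist for $f_k$. The critical points of the extended map of $f_k$ lie in the orbit closure of $0$, so the new cycle covers them. Hence $J'$ is periodic for $f_k$, with the primitive combinatorics $\cM(f)$. Any limit of the first restrictive intervals of the $f_k$ is therefore a periodic interval of period $p$ containing $J$, so it equals $J$. Thus $\cR f_k\to\cR f$.
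\end{proof}

\begin{Lemma}\label{proper}
Let $g:U\to V$ and $g':U'\to V$ be holomorphic maps between plane domains, with $g$ proper. If they agree near some point, then $U'\subset U$ and $g'=g$ on $U'$.
\end{Lemma}

\begin{proof}
The maps agree on a component of $U\cap U'$. A boundary point $z\in U'$ of this component would lie in $\partial U$. Then $g$ would tend to $g'(z)\in V$ along a sequence leaving every compact subset of $U$, contrary to properness.
\end{proof}

\subsection{Towers}
A \emph{tower} is a sequence $f_0,f_{-1},f_{-2},\dots$ contained in some $\cC(K)$, with $\cR f_{-n}=f_{-n+1}$. Its combinatorics is $(\cM(f_n))_{n\in\Z}$, where $f_n=\cR^nf_0$ for $n>0$. By \eqref{beau}, all the $f_n$ lie in $\cC(K_0)$. We define $\cA$ to be the set of first terms of towers. Then $\cR(\cA)=\cA$, and $\cA$ is precompact by Lemma~\ref{limit}.

It is convenient to place all levels of a tower in one plane. For $n\ge0$ put
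\[g_n(z)=\lambda_nf_{-n}(z/\lambda_n),\qquad \I_n=\lambda_n\I.\]
Here $\lambda_0=1$, and $\lambda_n\in\R$ is chosen so that $\I_{n-1}$ is the first restrictive interval of $g_n$ and $g_{n-1}$ is the return map to it. Choose a $K_0$-model $(P,\phi)$ of $f_{-n}$ and put $\Phi_n=\lambda_n\phi$. Then $g_n$ maps $U_n=\Phi_n(P^{-1}\Delta)$ properly onto $V_n=\Phi_n(\Delta)$.

The maps $f\in\cC(K_0)$ are uniformly Lipschitz and satisfy $f(\I)\supset[-1,0]$. A restrictive interval and its image have disjoint interiors, so it cannot be close to $\I$. Hence $|\lambda_n|\to\infty$, and $\Phi_n(\D)$ contains any given compact set once $n$ is large. By Lemma~\ref{proper},
\begin{equation}\label{iterate}
g_m\text{ is an iterate of }g_n\text{ on all of }U_m,\text{ for all large }n.
\end{equation}
In particular $f_0$ extends analytically to $\R$, and the extension maps each $\I_n$ into itself.

\section{Limits of renormalizations with large periods}

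\subsection{Mixing between the pieces}

\begin{Lemma}\label{mix}
Let $f\in\cC(K)$ have first period $p$ and pieces $\cP_0,\dots,\cP_{p-1}$. If an interval $W\subset\I$ meets two pieces, then $f^{2p}(W)$ meets every piece.
\end{Lemma}

\begin{proof}
Let $H_l$ be the convex hull of $\cP_l$. Call the $p-1$ open intervals between consecutive hulls \emph{gaps}. The image of an interval with endpoints in $\cP$ again has endpoints in $\cP$. So $f(H_l)\subset H_{l+1}$, and the image of the closure of a gap contains every gap that it meets. Draw an arrow $\Gamma\to\Gamma'$ between gaps when $f(\overline\Gamma)\supset\Gamma'$.

Fix a gap $\Gamma$. Let $Y$ be the union of all the $H_l$ and all the gaps reachable from $\Gamma$, including $\Gamma$. Then $f(Y)\subset Y$, and $f$ permutes the components of $Y$ cyclically. There are fewer than $p$ components. If there were more than one, the component of $0$ would be a periodic interval of period less than $p$. So $Y$ is connected, and every gap is reachable from $\Gamma$.

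The leftmost hull moves to the right and the rightmost hull moves to the left. So some gap has its left neighbor moving right and its right neighbor moving left. This gap has an arrow to itself. By waiting at that loop, we can join any two gaps by a path of length exactly $2p$. Since $W$ contains the closure of a gap, $f^{2p}(W)$ contains the closures of all the gaps.
\end{proof}

\subsection{An estimate for periodic orbits}
We need a standard fact (compare \cite{CJY}). Let $g:U\to V$ be proper of degree at most $d$ between simply connected hyperbolic domains, and let $E\subset U$ be connected. Then the hyperbolic diameters satisfy
\begin{equation}\label{degree}
\diam_Vg(E)\le\diam_UE\le\omega_d\bigl(\diam_Vg(E)\bigr),
\end{equation}
where $\omega_d$ is a finite increasing function and $\omega_d(0+)=0$. The first inequality is the Schwarz lemma. For the second, take $g$ to be a Blaschke product with $0\in g(E)$. If $|g|\le\rho$ on $E$, then at each point of $E$ some factor has modulus at most $\rho^{1/d}$. So $E$ is covered by $d$ hyperbolic disks of the corresponding radius.

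In this subsection $F(z,j)=(F_j(z),j+1)$ acts on $\C\times\Z/N$, and each $F_j$ is an even real quadratic polynomial. Its iterates have Schwarzian derivative
\begin{equation}\label{schwarzian}
SF^m(x)=-\frac32\sum_{j=0}^{m-1}\left(\frac{DF^j(x)}{F^j(x)}\right)^2 .
\end{equation}

\begin{Lemma}\label{large}
For $0<r<1$, $\varepsilon>0$ and $R>1$ there is $\delta=\delta(N,r,\varepsilon,R)>0$ with the following property. Suppose that $F^Q$ fixes the point $x_0=-1$ of the fiber $0$ and is univalent on $D(x_0,2r)$. Put
\[x_l=F^l(x_0),\qquad I_l=F^l([-1,-1+r]),\]
and suppose that $I_0,\dots,I_{Q-1}$ have disjoint interiors. Let $T=(t-\varepsilon,t+\varepsilon)\subset[-R,R]$ be an interval in the fiber $0$ whose center $t$ is one of the $x_l$. Then there is $0\le l<Q$ with $x_l\in T$ and $|I_l|\ge\delta$.
\end{Lemma}

\begin{proof}
Suppose that $|I_l|<\delta$ whenever $0\le l<Q$ and $x_l\in T$. We take $\delta<r$, so that $x_0\notin T$. We shall find an iterate of $F$ which is close to the identity on an interval of definite length, and this will contradict \eqref{schwarzian}. All constants below are independent of $\delta$.

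Let $n<Q$ and let $B$ be a disk centered at $x_n$. For $0\le l\le n$ let $B_l$ be the component of $F^{-(n-l)}(B)$ containing $x_l$. It is simply connected and real-symmetric, so $D_l=B_l\cap\R$ is an interval. Call $j<n$ a \emph{critical time} for $B$ if $0\in B_j$. In that case $D_j=-D_j$. The degree of $F^n:B_0\to B$ is $2^\nu$, where $\nu$ is the number of critical times.

\medskip
\noindent\textbf{Step 1.} \emph{If $j<j'$ are critical times in the same fiber and $s=j'-j$, then}
\begin{equation}\label{shift}
x_{l-s}\in D_l\qquad\text{for }j'\le l\le n.
\end{equation}
It suffices to show that $x_j\in D_{j'}$. The symmetric intervals $D_j$ and $D_{j'}$ are nested, and the claim is clear if $D_j\subset D_{j'}$. Otherwise $F^s(D_{j'})\subset F^s(D_j)\subset D_{j'}$, so $D_{j'}$ contains $x_{j'+(Q-1)s}=x_j$.

Taking $l=n$, and $j'$ the last critical time in each fiber, we obtain
\begin{equation}\label{count}
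\nu\le N\cdot\#\{0\le l\le n:\ x_l\in B\}.
\end{equation}

\medskip
\noindent\textbf{Step 2.} \emph{There is $C>1$ such that, if $B=D(x_n,C|I_n|)$ and $B\cap\R\subset T$, then $B$ has two critical times in the same fiber.}

Otherwise $F^n:B_0\to B$ has degree at most $2^N$. If $C$ is large, \eqref{degree} shows that $I_0$ has small hyperbolic diameter in $B_0$. By Koebe's theorem, $B_0\supset D(x_0,R+1)\supset T$ once $C=C(N,r,R)$ is large enough. Then $F^n(T)\subset T$. As $x_n\in T$, we get $x_0=x_{Qn}\in T$, a contradiction.

\medskip
From now on $B=D(x_n,C|I_n|)$, and $2B$ is the concentric disk of twice the radius. Put $M=8C+2$. Call $n$ \emph{good} if $2B\cap\R\subset T$ and $x_l\in2B$ for at most $M$ indices $l\le n$.

\medskip
\noindent\textbf{Step 3.} \emph{There are constants $C'$, $M'$ and a set $S$ of at most $M'$ integers such that, for every good $n$, all critical times for $B$ lie in $S$ and}
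\begin{equation}\label{small}
\diam B_l\le C'|I_l|\qquad\text{for }0\le l\le n.
\end{equation}
By \eqref{count}, $2B$ has at most $NM$ critical times. By \eqref{degree}, in the hyperbolic metric of $(2B)_l$ the diameter of $B_l$ is bounded above and that of $I_l\subset B_l$ is bounded below. Koebe's distortion theorem gives \eqref{small}. So every critical time for $B$ lies in
\[S=\{0\le j<Q:\ |x_j|\le C'|I_j|\}.\]
Since $F^Q$ is univalent on $D(x_0,2r)$, the Kraus--Nehari inequality gives $|SF^Q(x_0)|\le3/(2r^2)$, and Koebe's theorem gives $|I_j|\le4r|DF^j(x_0)|$. By \eqref{schwarzian}, $\sum_{j<Q}|I_j|^2/x_j^2\le16$. So we may take $M'=\lceil16C'^2\rceil$.

\medskip
\noindent\textbf{Step 4.} \emph{The choice of $n$.}
Put $\eta=\varepsilon/(3M'+6)$. Let $\tau(\rho)$ be the least $l\ge0$ such that $x_l$ lies in the fiber $0$ and $|x_l-t|<\rho$. The ranges
\[\tau(\rho+3\eta)<l\le\tau(\rho),\qquad\rho=3\eta,\,6\eta,\,\dots,\,3(M'+1)\eta,\]
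are disjoint. Fix $\rho$ whose range contains no element of $S$.

On the fiber $0$ put $d(x)=\rho+\eta-|x-t|$. Among the indices $n\le\tau(\rho)$ with $d(x_n)>0$, choose one that minimizes $|I_n|/d(x_n)$. The index $\tau(\rho)$ shows that the minimum is at most $\delta/\eta$. If $\delta<\eta/(4C)$, it follows that $d\ge d(x_n)/2$ on $2B\cap\R$, and so $2B\cap\R\subset T$. By minimality, $|I_l|\ge|I_n|/2$ whenever $l\le n$ and $x_l\in2B$. These intervals have disjoint interiors, so there are at most $8C+2$ of them. Thus $n$ is good.

By Step 2, $B$ has critical times $j<j'$ in the same fiber. Since $j'\in S$ and $j'<n\le\tau(\rho)$, the choice of $\rho$ gives $j'\le\tau(\rho+3\eta)$.

\medskip
\noindent\textbf{Step 5.} \emph{The contradiction.}
Put $s=j'-j$ and $y_i=x_{n-is}$. These points lie in the fiber $0$, and $|y_0-t|<\rho+\eta$. The first index $n-is$ below $j'$ is nonnegative and less than $\tau(\rho+3\eta)$. So there is a least $m$ with $|y_m-t|\ge\rho+3\eta$, and $n-is\ge j'$ for $i<m$.

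For $0\le i<m$ put $E_i=D_{n-is}$. By \eqref{shift} and \eqref{small}, $E_i$ contains $y_i$ and $y_{i+1}$, and $|E_i|\le C'\delta$. Hence the $E_i$ cover a subinterval of $T$ of length $2\eta$. For $i\ge1$ we have $F^s(E_i)\subset E_{i-1}$ and $y_i\in E_i\cap E_{i-1}$, so
\begin{equation}\label{identity}
|F^s(x)-x|\le2C'\delta
\end{equation}
on $E_i$. There are at most $NM$ critical times, so $F^s$ has a critical point in $E_i$ for at most $NM$ values of $i\ge1$. Discard those intervals and $E_0$. If $\delta$ is small, there remains an interval $T'\subset T$ of length $\eta'=\eta/(NM+2)$ on which $F^s$ has no critical point and \eqref{identity} holds.

On $T'$ put $u=|DF^s|^{-1/2}$. The first term of \eqref{schwarzian} gives
\[u''=-\tfrac12(SF^s)\,u\ge\frac{3}{4R^2}\,u.\]
By \eqref{identity} and the mean value theorem, the first, third and last fifths of $T'$ each contain a point where $u=1+O(\delta)$. But by the differential inequality, one of the two outer values is at least $\cosh(\eta'/(6R))$ times the middle one. This is impossible for small $\delta$.
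\end{proof}

\subsection{Analytic continuation of the limit}
Consider a sequence of towers, indexed by $k$, whose first terms converge to $G$. For the $k$th tower choose $n=n(k)\ge1$ so large that $V_n\supset V_0\cup\D_k$. Let $G_k=g_n^q$ be the iterate which extends $g_0$. It is a proper map from the Jordan domain $\widehat U_k=g_n^{-q}(V_n)$ onto $V_n$, and its critical values form a finite set $X_k\subset\R$. Passing to a subsequence, we assume that $X_k\cup\{\infty\}$ converges in the Hausdorff metric to $X\cup\{\infty\}$, where $X\subset\R$.

\begin{Lemma}\label{nowhere}
The set $X$ is nowhere dense in $\R$.
\end{Lemma}

\begin{proof}
Let $\Psi_k$ be the normalized multiple of $\Phi_{n(k)}^{-1}$. We may assume that $\Psi_k$ converges to a homeomorphism $\Psi$. The map $\Psi_k$ conjugates $G_k$ to $F^{Nq}$ on the fiber $0$. Here $F$, which depends on $k$, is a linearly rescaled extended map of a polynomial, and $\I$ is a restrictive interval of period $q$ for it. The maps of $\cC(K_0)$ are univalent on a fixed disk about $-1$, by compactness of the models. So $F^{Nq}$ is univalent on $D(-1,2r)$ with $r$ independent of $k$, and Lemma~\ref{large} applies with $Q=Nq$.

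Suppose that $\Psi(X)$ contains an interval $T_0$. Then $\Psi_k(X_k)$ becomes arbitrarily dense in $T_0$. The intervals $F^l(\I)$, $0\le l<Q$, cover $\Psi_k(X_k)$, and each contains at most $N$ of its points. So those that meet the middle half of $T_0$ have lengths tending uniformly to $0$, and some of them converge to the center of $T_0$. Since $x_l\in I_l\subset F^l(\I)$, this contradicts Lemma~\ref{large}.
\end{proof}

\begin{Lemma}\label{spread}
If $G$ extends analytically to $\R$, then $G_k\to G$ uniformly on a complex neighborhood of each compact interval of $\R$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be a connected neighborhood of $\R$ on which $G$ is holomorphic, and put
\[Z=\{z\in\Omega:\ G(z)\in X\text{ or }G'(z)=0\}.\]
By Lemma~\ref{nowhere}, $Z$ is closed in $\Omega$ and totally disconnected. Hence $\Omega\setminus Z$ is connected, and each point of $Z$ is surrounded by arbitrarily small Jordan curves in $\Omega\setminus Z$.

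Let $O$ be the set of points of $\Omega\setminus Z$ having a neighborhood which lies in $\widehat U_k$ for large $k$ and on which $G_k\to G$ uniformly. This set is open, and it is nonempty by Lemma~\ref{limit}. We show that it is closed in $\Omega\setminus Z$.

Let $z\in\Omega\setminus Z$ be a limit of points of $O$. Take a disk $B$ about $G(z)$, with closure disjoint from $X$, on which $G$ has an inverse branch $\chi$ sending $G(z)$ to $z$. Pick $z'\in O\cap\chi(B)$. For large $k$ the disk $B$ misses $X_k$, so $G_k$ has an inverse branch $\chi_k:B\to\widehat U_k$ sending $G_k(z')$ to $z'$. These univalent maps converge to $\chi$ near $G(z')$. By the theorems of Koebe and Vitali they converge on $B$, and so $z\in O$.

Therefore $O=\Omega\setminus Z$. Since the domains $\widehat U_k$ are simply connected, the maximum principle on the small Jordan curves gives convergence near the points of $Z$ as well.
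\end{proof}

\begin{proof}[Proof of the Key Lemma]
Apply the above to towers beginning with $\cR f_k$, $f_k$. On $\I_1$ we have $G_k=g_1^{p_k}$. Let $\cP_l$, $0\le l<p_k$, be the pieces of the postcritical set of $g_1$, so that $\cP_0\subset\I$. All these objects depend on $k$.

Suppose that, for infinitely many $k$, a fixed interval $[-R,R]\supset\I$ meets a piece other than $\cP_0$. Put $W=[-R,R]\cap\I_1$. By Lemma~\ref{spread}, $G_k^2(W)$ lies in a fixed compact interval $W'$. By Lemma~\ref{mix}, $W'$ meets all the pieces, so it contains at least $p_k-2$ of them. Each piece contains a critical point of $G_k$. But $G_k\to G$ near $W'$, so the number of critical points of $G_k$ in $W'$ is bounded. This contradicts $p_k\to\infty$.

Hence the pieces other than $\cP_0$ tend to infinity, and the intervals $\I_1$ exhaust $\R$. The critical values of $G_k$ in $\I_1$ belong to the pieces. So for each large $R$ and all large $k$ we have $X_k\cap\D_R\subset\I$ and $V_0\subset\D_R$. Let $U'$ be the component of $G_k^{-1}(\D_R)$ containing $U_0$. As $V_0$ contains all the critical values of $G_k|_{U'}$, its preimage in $U'$ is connected, and so equals $U_0$. Thus $G_k:U'\to\D_R$ has degree $2^N$.

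The preimage of $\D_R\setminus\I$ in $U'$ is an annulus surrounding $\I$, of modulus $2^{-N}\operatorname{mod}(\D_R\setminus\I)$. So $U'\supset\D_{R'}$, where $R'$ is independent of $k$ and tends to infinity with $R$. By Montel's theorem, $G$ extends to an entire function which takes each value at most $2^N$ times. Thus $G$ is a polynomial, and its degree is exactly $2^N$ because it has a model.
\end{proof}

\section{Continuity of the inverse of renormalization}

The next lemma is a version of \cite[Proposition~2.2]{Sm3}, which concerns extended maps. Its last step is taken from there and from \cite[Chapter~VI]{MS}.

\begin{Lemma}\label{injective}
The operator $\cR$ is injective on $\cC(K)$.
\end{Lemma}

\begin{proof}
Let $\cR f=\cR\tilde f$, with periods $p$ and $\tilde p$. Rescale $f$ and $\tilde f$ linearly to maps $g$ and $\tilde g$ of symmetric intervals $W$ and $\widetilde W$, so that both have first restrictive interval $\I$ and the same return map to it. We may assume that $W\subset\widetilde W$. Put $G=\tilde g^{\tilde p}$. By analyticity $G=g^p$ on $W$, so $G(W)\subset W$.

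The interval $W$ contains $0$. It also contains a critical value of $G$ outside $\I$, namely one in a noncentral piece of $g$. So $W$ meets two pieces of $\tilde g$. By Lemma~\ref{mix} it meets all of them, and by minimality it contains them. Thus all critical values of $G:\widetilde W\to\widetilde W$ lie in $W$.

Let $b$ be the endpoint of $W$ fixed by $g$, so that $G'(b)>1$. Suppose that $W\ne\widetilde W$, and let $L$ be the closure of the component of $\widetilde W\setminus W$ adjacent to $b$. The critical point of $G$ in $L$ nearest to $b$ would have its value outside $W$, so there is none. Hence $G$ is an increasing map of $L$ into itself. It then has a nonrepelling fixed point, which is impossible. So $W=\widetilde W$, and $\tilde g$ fixes $b$ as well.

The critical values of $G|_W$ have exactly $p$ distinct $G$-orbit closures, namely the pieces of $g$. The same holds for $\tilde g$, so $p=\tilde p$. Now $g'(b)$ and $\tilde g'(b)$ are both the positive $p$th root of $G'(b)$. Since $g$ and $\tilde g$ commute with $G$, both are linear in the Koenigs coordinate of $G$ at $b$. Therefore $g=\tilde g$, and $f=\tilde f$.
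\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas \ref{limit} and \ref{injective}, $\cR:\cA\to\cA$ is a continuous bijection. Let $G_k\to G$ in $\cA$ and put $f_k=\cR^{-1}G_k$. The map $G$ extends analytically to $\R$ and preserves arbitrarily long symmetric intervals, so it is not a polynomial of degree $2^N$. By the Key Lemma, the periods of the $f_k$ are bounded. For each $n\ge1$ the periods of $\cR^nf_k=\cR^{n-1}G_k$ are also bounded, by repeated use of Lemma~\ref{limit}(2). Lemma~\ref{limit} now shows that every limit point $f$ of the $f_k$ lies in $\cC(K_0)$ and satisfies $\cR f=G$. By Lemma~\ref{injective}, $f=\cR^{-1}G$.
\end{proof}

\section{Hairiness and rigidity of towers}

\subsection{Density of the Julia sets}
We give both half-planes the hyperbolic metric $|dz|/|\im z|$. Let $P$ be a polynomial of type $N$. The inverse branches of its iterates, and of those of its extended map, are defined on each half-plane and take it into a half-plane. So these iterates do not contract the metric at points with nonreal image.

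Suppose moreover that $u$ lies within hyperbolic distance $L$ of a nonreal point $\zeta$, that $P^q(\zeta)\in\R$, and that $P^q(u)\notin\R$. The inverse branch leading to $u$ then omits $\zeta$, and the Schwarz lemma gives
\begin{equation}\label{expand}
\|DP^q(u)\|\ge\theta(L)>1.
\end{equation}

\begin{Lemma}\label{cone}
Let $w\in\D\setminus\cK(P)$. There are $l\ge0$ and a nonreal point $\zeta$ such that $P(\zeta)\in\R$, the hyperbolic distance from $P^l(w)$ to $\zeta$ is less than $1$, and $w,P(w),\dots,P^l(w),\zeta$ all lie in $\D_{12}$.
\end{Lemma}

\begin{proof}
Let $z_j=x_j+iy_j$ be the orbit of $w$ under the extended map. For the appropriate $a\in[1,2]$,
\[x_{j+1}=a(1-x_j^2+y_j^2)-1,\qquad y_{j+1}=-2ax_jy_j.\]
So $|y_j|\le|x_j|\le1$ implies $|x_{j+1}|\le1$ and $|y_{j+1}|\le4$. Since the orbit is unbounded, there is a first $j$ with $|x_j|<|y_j|$, and $z_0,\dots,z_j$ lie in $[-1,1]\times[-4,4]$.

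The point $iy_j$ is at hyperbolic distance less than $1$ from $z_j$, and its image is real. Put $l=\lfloor j/N\rfloor$, and let $\zeta$ be the image of $iy_j$ under the inverse branch taking $z_j$ to $z_{Nl}=P^l(w)$. Then $P(\zeta)\in\R$, and $\zeta$ is at distance less than $1$ from $P^l(w)$. Finally $|\zeta|\le\sqrt{17}+4(e-1)<12$.
\end{proof}

\begin{Prop}\label{hairy}
For every tower, $\bigcup_n\cK(g_n)$ is dense in $\C$.
\end{Prop}

\begin{proof}
The union contains $\R$. Suppose that it misses a hyperbolic disk of radius $\rho$ about a nonreal point $w_0$. We follow $w_0$ through higher and higher levels of the tower.

Suppose that $w_{i-1}$ has been obtained from $w_0$ by iterating $g_{m_1},\dots,g_{m_{i-1}}$. By \eqref{iterate}, we can choose $m_i$ so large that these maps are iterates of $g_{m_i}$ on their domains and $w_{i-1}\in\Phi_{m_i}(\D)$. Then $w_{i-1}\notin\cK(g_{m_i})$, since $w_0\notin\cK(g_{m_i})$. Apply Lemma~\ref{cone} in the model of $g_{m_i}$. It gives an iterate $u_i\in U_{m_i}$ of $w_{i-1}$ and a point $\zeta_i\in U_{m_i}$ with $g_{m_i}(\zeta_i)\in\R$. Put $w_i=g_{m_i}(u_i)$.

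Fix $k$ and put $n=m_{k+1}$. Let $P$ be the polynomial in the model of $g_n$, and write $\hat z=\Phi_n^{-1}(z)$. Then $\hat w_k=P^l(\hat w_0)$ for some $l$. This point lies in $\D\setminus\cK(P)$, so it is not real. The maps $\Phi_n^{-1}\Phi_{m_i}$ are $K_0^2$-qc and preserve $\R$. So $\hat u_i$ is within hyperbolic distance $L=L(K_0)$ of $\hat\zeta_i$. By \eqref{expand}, each passage from $\hat u_i$ to $\hat w_i$ expands by at least $\theta(L)$, and hence
\[\|DP^l(\hat w_0)\|\ge\theta(L)^k.\]

On the other hand, a hyperbolic disk of radius $\rho'=\rho'(\rho,K_0)$ about $\hat w_0$ misses $\cK(P)$. So $P^l$ maps it into $\widehat\C\setminus\I$. At a point $w\in\D\setminus\R$, the hyperbolic density of $\widehat\C\setminus\I$ is at least $c/|\im w|$, with $c>0$ absolute. The Schwarz lemma therefore bounds $\|DP^l(\hat w_0)\|$ in terms of $\rho'$ alone. For large $k$ this is a contradiction.
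\end{proof}

\subsection{Quasiconformal conjugacies}
A \emph{conjugacy} from a tower $(g_n)$ to a tower $(\tilde g_n)$ is a normalized qc map $\psi$ such that, for every $n\ge0$, the map $\psi g_n\psi^{-1}$ is holomorphic on $\psi(U_n)$ and equals $\tilde g_n$ on $\psi(\I_n)=\tilde\I_n$.

\begin{Lemma}\label{conjugacy}
Between two towers with the same combinatorics there is exactly one conjugacy, and it is $K_0^2$-qc.
\end{Lemma}

\begin{proof}
By Theorem~\ref{rigid}, the models of $g_n$ and $\tilde g_n$ involve the same polynomial. So $\psi_n=\tilde\Phi_n\Phi_n^{-1}$ is a $K_0^2$-qc map conjugating $g_n|_{U_n}$ to $\tilde g_n|_{\tilde U_n}$. It respects the restrictive intervals and their periodic endpoints, so it is normalized. By \eqref{iterate}, any limit of the $\psi_n$ is a conjugacy of the towers.

Let $\psi$ and $\psi'$ be two conjugacies, and fix $n$ and $l$. The proper maps $\psi g_n^l\psi^{-1}$ and $\psi'g_n^l\psi'^{-1}$ agree near $\tilde\I_n$, and all their critical values lie in $\tilde\I_n$. Restricted over a thin simply connected neighborhood of $\tilde\I_n$, they have connected domains, so they coincide by Lemma~\ref{proper}. Hence $\psi'^{-1}\psi$ maps the finite tree $g_n^{-l}(\I_n)$ onto itself.

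Let $b_n$ be the fixed endpoint of $\I_n$. It is not a critical value, so all points of $g_n^{-l}(b_n)$ are leaves of this tree. The homeomorphism $\psi'^{-1}\psi$ preserves the cyclic order of the leaves and fixes the leaf $b_n$, so it fixes every leaf. The backward orbit of $b_n$ is dense in $\partial\cK(g_n)=\cK(g_n)$. Thus $\psi=\psi'$ on every $\cK(g_n)$, and by Proposition~\ref{hairy} on $\C$.
\end{proof}

\begin{Prop}\label{towers}
Two towers with the same combinatorics are equal.
\end{Prop}

\begin{proof}
Let $\mu$ be the Beltrami coefficient of the conjugacy from $(g_n)$ to $(\tilde g_n)$. If $\mu=0$, the conjugacy is the identity and we are done. Suppose that $\mu\ne0$.

The coefficient $\mu$ is real-symmetric, and it is invariant under $g_n$ on $U_n$ for every $n$. The maps $g_n$ are even on disks which exhaust $\C$, so $\mu$ is even. For $0<t<1/\|\mu\|_\infty$ let $\psi_t$ be the qc map with coefficient $t\mu$ which fixes $0$ and $1$. It is odd, and hence normalized.

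The maps $g_n^t=\psi_tg_n\psi_t^{-1}$ are holomorphic on $\psi_t(U_n)$ and even on $\psi_t(\I_n)$. Rescale $g_n^t$ by the factor $\psi_t(\lambda_n)$. The resulting map has a model with the same polynomial as $g_n$ and with the qc map $\psi_t\Phi_n/\psi_t(\lambda_n)$, whose dilatation is bounded independently of $n$. So $(g^t_n)$ is a tower with the same combinatorics as $(g_n)$, and $\psi_t$ is a conjugacy between them. By Lemma~\ref{conjugacy}, $\psi_t$ is $K_0^2$-qc for every $t$. This is absurd when $t\|\mu\|_\infty$ is close to $1$.
\end{proof}

\subsection{The horseshoe}
The remaining limiting argument is the familiar one from \cite{L,AL,W}.

\begin{proof}[Proof of Theorem B]
Let $\sigma\in\Sigma^{\Z}$. For $k\ge0$ let $P^{[k]}$ be the polynomial with combinatorics $(\sigma_n)_{n\ge-k}$, and put $f_{n,k}=\cR^{n+k}P^{[k]}$. By \eqref{beau}, $f_{n,k}\in\cC(K_0)$ for fixed $n$ and large $k$. By Lemma~\ref{limit} and a diagonal argument, along a subsequence $f_{n,k}\to f_n\in\cC(K_0)$ for every $n\in\Z$, with $\cR f_n=f_{n+1}$ and $\cM(f_n)=\sigma_n$. So there is a tower with combinatorics $\sigma$. It is unique by Proposition~\ref{towers}, and we put $h(\sigma)=f_0$.

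The map $h$ is onto $\cA$ and intertwines the shift with $\cR$. It is injective because, by Lemma~\ref{injective}, a tower is determined by its first term. If $\sigma^k\to\sigma$, the same limiting argument applied to $f_{n,k}=\cR^nh(\sigma^k)$ shows that every limit point of $h(\sigma^k)$ equals $h(\sigma)$. So $h$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem A]
The inverse of $h$ is $f\mapsto(\cM(\cR^nf))_{n\in\Z}$. Each $\cR^n$ is continuous on $\cA$ by Theorem~C, and $\cM$ is locally constant on $\cA$ by Lemma~\ref{limit}. Hence $h^{-1}$ is continuous, and $h$ is a topological conjugacy.
\end{proof}

\end{document}
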